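\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\AdS}{\mathbb{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ksing}{\mathcal{K}_{\mathrm{sing}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Singularities and embeddedness of timelike maximal surfaces in $(1+2)$-anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which closed relativistic strings become singular in a complete $(1+2)$-dimensional vacuum spacetime with negative cosmological constant. The evolution stays smooth and timelike, to the future or equivalently to the past, if and only if the second fundamental form of the initial data satisfies an explicit sign condition. Otherwise the Gauss curvature blows up. No contractible string satisfies the condition, so every closed string in anti-de Sitter space becomes singular in both time directions, whatever its size, shape or velocity. We also prove that every connected, properly immersed timelike maximal surface in anti-de Sitter space is an embedded plane.
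\end{abstract}

\tableofcontents

\section{Introduction \& statement of main results}

A timelike surface with vanishing mean curvature is called maximal, and describes the motion of a classical relativistic string. In Minkowski space $\RR^{1+2}$ these surfaces are given by d'Alembert's formula, and their global behaviour is well understood. Kibble \& Turok \cite{KT} found that a closed string released from rest becomes singular, and Nguyen \& Tian \cite{NT} showed that every closed string does (see also Bellettini, Hoppe, Novaga \& Orlandi \cite{BHNO} and Jerrard, Novaga \& Orlandi \cite{JNO}). Paxton \cite{Pax} then proved that a properly immersed timelike maximal plane is embedded. The last two theorems rest on one observation. Each null direction of the surface is constant along the null curves of the other family, so on a regular surface the two null directions sweep out disjoint arcs of the circle, and these arcs can be separated by a linear function.

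Far less is known when the ambient space is curved. M\"uller \cite{Mul} and He \& Kong \cite{HK} give conditions under which a conformal parametrisation exists for all time, but such a map need not be an immersion. Nguyen \& Tian raised the question of how singularities form in general three-dimensional vacuum spacetimes. They proved a non-existence theorem for complete, globally hyperbolic ones, under a strict curvature inequality imposed at every point of an embedded initial curve \cite[Theorem 1.2]{NT}.

A three-dimensional vacuum spacetime has constant curvature, equal to its cosmological constant $\Lambda$. For $\Lambda>0$ there are contractible closed strings which stay smooth forever (Example \ref{ex:dS}). The case $\Lambda<0$ has been much studied in string theory. There the familiar closed strings have folds or cusps (see Gubser, Klebanov \& Polyakov \cite{GKP} and Kruczenski \cite{Kru}), and Parmentier \cite{Par} observed that the cusp-free rotating strings of de Sitter space seem to have no counterpart. For open strings, cusp formation has been observed numerically by Ishii \& Murata \cite{IM} and Vegh \cite{Veg}. To our knowledge it has remained open whether anti-de Sitter space contains any closed string which is smooth for all time.

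We answer this question, and then characterise the smooth closed strings in all complete vacuum spacetimes with $\Lambda<0$. We normalise $\Lambda=-1$ and write $\AdS$ for simply connected $(1+2)$-anti-de Sitter space. Surfaces are without boundary. Our first theorem is:

\begin{thm}\label{thm:emb}
Let $\Sigma$ be a connected surface and let $\psi\colon\Sigma\to\AdS$ be a smooth, proper, timelike immersion with vanishing mean curvature. Then $\Sigma$ is diffeomorphic to $\RR^2$ and $\psi$ is an embedding. Moreover, each complete totally geodesic spacelike plane which meets $\psi(\Sigma)$ does so in a single curve, whose geodesic curvature $\kappa$ satisfies $|\int\kappa\,ds|<\pi$ on every compact subarc.
\end{thm}

\begin{rem}
In particular $\AdS$ contains no properly immersed timelike maximal cylinder. Note that no assumption is made on the behaviour of $\psi$ near the conformal boundary.
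\end{rem}

We next consider the Cauchy problem. Let $M$ be a geodesically complete Lorentzian $3$-manifold of constant curvature $-1$, that is, a quotient of $\AdS$ \cite[Chap.\ 8]{ON}. \emph{Initial data} $(\CC,V)$ consist of a smooth spacelike curve $\CC\colon\RR\to M$, parametrised by arclength, and a smooth unit timelike vector field $V$ along $\CC$ orthogonal to $U=\dot\CC$. The data are \emph{closed} if $\CC$ and $V$ have a common period. Choose a unit vector field $\nu$ along $\CC$ orthogonal to $U$ and $V$, and put
\begin{equation}\label{ktau}
k=\la\nabla_UU,\nu\ra,\qquad \tau=\la\nabla_UV,\nu\ra .
\end{equation}
The \emph{evolution by isothermal gauge} of $(\CC,V)$ is the solution $\phi$ of
\begin{equation}\label{cauchy}
\nabla_t\phi_t=\nabla_s\phi_s,\qquad \phi(\cdot,0)=\CC,\qquad \phi_t(\cdot,0)=V .
\end{equation}
It exists and is smooth on all of $\RR^2$ (Lemma \ref{lem:global}). Let $\Ksing\subseteq\RR^2$ be the set of points where $\phi$ is not an immersion. Away from $\Ksing$, the map $\phi$ is a timelike maximal immersion, and we write $K$ for its Gauss curvature.

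\begin{thm}\label{thm:crit}
For closed initial data $(\CC,V)$ in $M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Ksing\cap\{t\geq0\}=\emptyset$;
\item[(ii)] $\Ksing\cap\{t\leq0\}=\emptyset$;
\item[(iii)] $\big(\tau(s)+k(s)\big)\big(\tau(s')-k(s')\big)\geq0$ for all $s,s'\in\RR$.
\end{enumerate}
If these hold, then $\phi$ defines a timelike maximal immersion of $S^1\times\RR$ with $K\geq-1$. If they fail, then on each side of $\{t=0\}$ there is a compact characteristic triangle, based on $\{t=0\}$, whose only singular point is its apex and on which $K$ is unbounded below.
\end{thm}

\begin{cor}\label{cor:contr}
If the closed curve $\CC$ is contractible in $M$, then its evolution becomes singular both to the future and to the past. This applies to all closed initial data in $\AdS$.
\end{cor}

\begin{rem}
Condition (iii) says that one of $|k|\leq\tau$, $\ |k|\leq-\tau$, $\ k=\tau$, $\ k=-\tau$ holds along the whole curve. The hypothesis of \cite[Theorem 1.2]{NT} is that $k^2>\tau^2$ at \emph{every} point. By Theorem \ref{thm:crit}, for $\Lambda<0$ a \emph{single} such point forces a singularity, and neither embeddedness of $\CC$ nor global hyperbolicity of $M$ is needed. Since $K$ is intrinsic, the singularity is not an artefact of the gauge. Both alternatives in the theorem occur for open sets of data (see Example \ref{ex:rot}).
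\end{rem}

\begin{rem}
Together with \cite{NT}, Corollary \ref{cor:contr} shows that contractible closed strings become singular in every complete $(1+2)$-dimensional vacuum spacetime with $\Lambda\leq0$. Theorem \ref{thm:crit}, on the other hand, is false for $\Lambda=0$. Small periodic ripples on a straight string are harmless in $\RR^{1+2}$, whereas in $\AdS$ arbitrarily small ones produce singularities (Example \ref{ex:rest}). The closest analogue we know is McKean's sign criterion for wave breaking in the Camassa--Holm equation \cite{McK}.
\end{rem}

Our strategy is taken from Paxton \cite{Pax}: show that the two null directions occupy disjoint arcs, separate the arcs as in \cite{NT}, and deduce injectivity. In $\AdS$ there is no d'Alembert formula, and null directions at different points can be compared only by parallel transport, which depends on the path. The new ingredient is that the error made in changing the path has a sign. The holonomy around a small null rectangle on the surface is a boost fixing the two null directions, and negative curvature makes these boosts drive the two arcs towards each other. Consequently the arcs are disjoint along \emph{every} achronal path in a regular characteristic rectangle (Lemma \ref{lem:sep}). Applied to spacelike paths, this gives Theorem \ref{thm:emb}. Applied to long broken null paths, it gives Theorem \ref{thm:crit}.

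\medskip
{\bf Structure of the paper.} Section \ref{sec:prelim} constructs the evolution by isothermal gauge and records the structure equations. In Section \ref{sec:emb} we prove the separation lemma and Theorem \ref{thm:emb}. Section \ref{sec:closed} contains the proofs of Theorem \ref{thm:crit} and Corollary \ref{cor:contr}, followed by examples.

\section{Preliminaries}\label{sec:prelim}

We first fix a model of $\AdS$ and solve \eqref{cauchy} globally. We then write down the Gauss--Codazzi equations and the equations for parallel transport of null lines. Data in $M$ lift to $\AdS$, so from now on we work in $\AdS$.

\subsection{Anti-de Sitter space}

Let $(r,\theta)$ be polar coordinates on the hyperbolic plane $\mathbb H^2$. Then $\AdS=\RR\times\mathbb H^2$, with metric
\[
\la\cdot,\cdot\ra=-\cosh^2r\,(dx^0)^2+dr^2+\sinh^2r\,d\theta^2 .
\]
The map
\[
\iota(x^0,r,\theta)=(\cosh r\cos x^0,\ \cosh r\sin x^0,\ \sinh r\cos\theta,\ \sinh r\sin\theta)
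\]
is a locally isometric covering of the quadric $\{\la x,x\ra=-1\}\subseteq\RR^{2,2}$. The level sets of $x^0$ are totally geodesic hyperbolic planes, and every complete totally geodesic spacelike plane is congruent to one of them. If $x,y$ lie in the same level set, at distance $d$, then
\begin{equation}\label{coshd}
\la\iota(x),\iota(y)\ra=-\cosh d<0 .
\end{equation}

Let $g_0$ be the complete Riemannian metric obtained by reversing the sign of the $(dx^0)^2$ term, and let $|\cdot|_0$ be its norm. The field $\partial/\partial x^0$ is Killing, and we write $\En(Y)=-\la\partial/\partial x^0,Y\ra=\cosh^2r\,dx^0(Y)$. For a future-directed null vector $Y$,
\begin{equation}\label{energy}
0<dx^0(Y)\leq\En(Y),\qquad |Y|_0\leq\sqrt2\,\En(Y).
\end{equation}

\subsection{Evolution by isothermal gauge}

Put $u=\frac12(t+s)$ and $v=\frac12(t-s)$, so that $\partial_u=\partial_t+\partial_s$ and $\partial_v=\partial_t-\partial_s$. The equation in \eqref{cauchy} becomes
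\begin{equation}\label{wave}
\nabla_v\phi_u=\nabla_u\phi_v=0 .
\end{equation}
By a \emph{rectangle} we mean a product of compact intervals in the coordinates $(u,v)$. An example is the diamond
\[
D(s_1,s_2)=\{(s,t)\colon s\pm t\in[s_1,s_2]\}.
\]
For $z=(s,t)$, let $\Delta(z)$ be the closed triangle with vertices $z$ and $(s\pm t,0)$.

In coordinates, \eqref{wave} is a semilinear wave system in one space dimension. We use three standard facts about it, valid for any semi-Riemannian target. The Cauchy problem is locally solvable. Solutions are unique in domains of dependence. Finally, a smooth solution on $D(s_1,s_2)\cap\{|t|<t_1\}$ continues smoothly up to and across $|t|=t_1$ if it has relatively compact image and bounded first derivatives.

The next lemma adapts the characteristic method of Gu \cite{Gu} and M\"uller \cite{Mul}. Reflecting $x^0$ if necessary, we take $V$ to be future-directed.

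\begin{lem}\label{lem:global}
For any initial data in $\AdS$, problem \eqref{cauchy} has a unique smooth solution $\phi\colon\RR^2\to\AdS$. The vectors $\phi_u$ and $\phi_v$ are everywhere non-zero, null and future-directed.
\end{lem}

\begin{proof}
Consider a solution on $D(s_1,s_2)\cap\{|t|<t_1\}$. By \eqref{wave}, $\phi_u$ is parallel along the lines $u=\mathrm{const}$ and $\phi_v$ is parallel along the lines $v=\mathrm{const}$. At $t=0$ they equal $V\pm U$, so they remain non-zero, null and future-directed. Killing's equation and \eqref{wave} give $\partial_v\En(\phi_u)+\partial_u\En(\phi_v)=0$. Hence the form
\begin{equation}\label{alpha}
\alpha=\En(\phi_u)\,du-\En(\phi_v)\,dv
\end{equation}
is closed. On $\{t=0\}$ it restricts to $\En(V)\,ds$. Let $z$ be a point of the domain, and let $\gamma_u,\gamma_v$ be the null sides of $\Delta(z)$. Stokes' theorem gives
\begin{equation}\label{flux}
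\int_{\gamma_u}\En(\phi_u)\,|du|+\int_{\gamma_v}\En(\phi_v)\,|dv|\ \leq\ E:=\int_{s_1}^{s_2}\En(V)\,ds .
\end{equation}
By \eqref{energy}, the curves $\phi(\gamma_u)$ and $\phi(\gamma_v)$ have $g_0$-length at most $\sqrt2E$. So $\phi$ stays in a compact set. The vectors $\phi_u(z)$ and $\phi_v(z)$ arise from $V\pm U$ by parallel transport along curves of bounded length in that set, so they are bounded by Gronwall's inequality. The solution therefore extends to the whole diamond, and the diamonds exhaust $\RR^2$.
\end{proof}

Two future-directed null vectors have inner product $\leq0$, with equality exactly when they are proportional. Hence $\Ksing=\{\la\phi_u,\phi_v\ra=0\}$, and outside $\Ksing$ we may write
\begin{equation}\label{omega}
\la\phi_u,\phi_v\ra=-2e^{2\omega}.
\end{equation}
The induced metric is then $e^{2\omega}(ds^2-dt^2)$, and \eqref{wave} says that the mean curvature vanishes. Note that $\omega=0$ at $t=0$. We call a subset of $\RR^2$ \emph{regular} if it does not meet $\Ksing$.

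\subsection{Structure equations}

Fix an orientation of $\AdS$. On $\RR^2\setminus\Ksing$ let $N$ be the corresponding unit normal, and take $\nu=N(\cdot,0)$ in \eqref{ktau}. Define
\[
p=\tfrac12\la\nabla_u\phi_u,N\ra,\qquad q=-\tfrac12\la\nabla_v\phi_v,N\ra .
\]
Differentiating the inner products of $\phi_u,\phi_v,N$ gives
\begin{equation}\label{frame}
\begin{aligned}
\nabla_u\phi_u&=2\omega_u\phi_u+2pN, &\qquad \nabla_uN&=pe^{-2\omega}\phi_v,\\
\nabla_v\phi_v&=2\omega_v\phi_v-2qN, &\qquad \nabla_vN&=-qe^{-2\omega}\phi_u .
\end{aligned}
\end{equation}
As $\AdS$ has curvature $-1$, we have $\nabla_v\nabla_u\phi_u-\nabla_u\nabla_v\phi_u=\la\phi_u,\phi_v\ra\phi_u$, and likewise with $u$ and $v$ exchanged. Inserting \eqref{wave} and \eqref{frame}, we obtain
\begin{equation}\label{gauss}
p_v=0,\qquad q_u=0,\qquad \omega_{uv}=pq\,e^{-2\omega}-e^{2\omega}.
\end{equation}
This is the well-known Pohlmeyer reduction to a generalised sinh-Gordon equation \cite{Poh,LS}. The Gauss curvature is
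\begin{equation}\label{K}
K=e^{-2\omega}\omega_{uv}=-1+pq\,e^{-4\omega}.
\end{equation}
At $t=0$, the second fundamental form takes the value $k$ on $(U,U)$ and on $(V,V)$, and the value $\tau$ on $(U,V)$. So whenever $\Delta(z)$ is regular, we have at $z$
\begin{equation}\label{pq}
p=(\tau+k)(2u),\qquad q=(\tau-k)(-2v).
\end{equation}

At a regular point, the null lines of the ambient tangent space are parametrised by $w\in\RR\cup\{\infty\}$. For finite $w$ the line is spanned by
\[
\ell=\phi_u+2we^{2\omega}N+w^2e^{2\omega}\phi_v ,
\]
and for $w=\infty$ it is spanned by $\phi_v$. In particular $w=0$ is the line of $\phi_u$. If $w$ varies, then \eqref{wave} and \eqref{frame} give
\begin{align*}
\nabla_u\ell&=2\omega_u\,\ell+2e^{2\omega}\big(w_u+pe^{-2\omega}\big)(N+w\phi_v),\\
\nabla_v\ell&=-2qw\,\ell+2e^{2\omega}\big(w_v+2\omega_vw+qw^2\big)(N+w\phi_v).
\end{align*}
Thus a null line is parallel along a regular path $\Gamma(\sigma)=(u(\sigma),v(\sigma))$ precisely when it solves the Riccati equation
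\begin{equation}\label{ricc}
\dot w=f(\sigma,w):=-pe^{-2\omega}\,\dot u-\big(2\omega_vw+qw^2\big)\,\dot v .
\end{equation}

\section{Embeddedness of maximal surfaces}\label{sec:emb}

We begin by separating the two null directions, and deduce that an evolution is injective on regular rectangles. We then pass to arbitrary proper immersions. Throughout, $\phi$ denotes an evolution by isothermal gauge in $\AdS$.

\subsection{Separation of the null directions}

Call a piecewise smooth path $\Gamma=(u,v)\colon[0,1]\to\RR^2$ \emph{achronal} if $\dot u\geq0\geq\dot v$. Let $a_+(\sigma)$ and $a_-(\sigma)$ be the null lines at $\phi(\Gamma(0))$ obtained by transporting the lines of $\phi_u(\Gamma(\sigma))$ and $\phi_v(\Gamma(\sigma))$ back along $\phi\circ\Gamma$.

\begin{lem}[Separation]\label{lem:sep}
If an achronal path $\Gamma$ lies in a regular rectangle, then $a_+(\sigma_1)\neq a_-(\sigma_2)$ for all $\sigma_1,\sigma_2\in[0,1]$.
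\end{lem}

\begin{proof}
Replacing $\phi(s,t)$ by $\phi(s,-t)$ preserves achronal paths and exchanges $a_+$ with $a_-$. So we may assume $\sigma_1\leq\sigma_2$ and, after discarding an initial piece of $\Gamma$, that $\sigma_1=0$. We must then show that the solution of \eqref{ricc} with $w(0)=0$ stays finite on $[0,1]$. We do so by constructing barriers.

Within the rectangle, define
\[
F(\bar u;u,v)=-\int_{\bar u}^{u}p(u')\,e^{-2\omega(u',v)}\,du' .
\]
This is the result of transporting the line $w=0$ from $(\bar u,v)$ to $(u,v)$ with $v$ fixed. We have $F_u=-pe^{-2\omega}$, so that $F_{uv}=-2\omega_vF_u$ and, by \eqref{gauss}, $\omega_{uv}=-qF_u-e^{2\omega}$. In the following integrals the integrands are evaluated at $(\bar u;u',v)$. Integrating by parts and using $F(\bar u;\bar u,v)=0$,
\begin{align*}
F_v=-2\int_{\bar u}^u\omega_vF_u\,du'&=-2\omega_vF+2\int_{\bar u}^u\omega_{uv}F\,du'\\
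&=-2\omega_vF-qF^2-2\int_{\bar u}^ue^{2\omega}F\,du' .
\end{align*}
As $\dot v\leq0$, it follows that for fixed $\bar u$
\begin{equation}\label{defect}
\frac{d}{d\sigma}F(\bar u;\Gamma(\sigma))=f\big(\sigma,F(\bar u;\Gamma(\sigma))\big)+2|\dot v|\int_{\bar u}^{u(\sigma)}e^{2\omega}F(\bar u;u',v(\sigma))\,du' .
\end{equation}

Now put
\[
W^+(\sigma)=\max_{u(0)\leq\bar u\leq u(\sigma)}F(\bar u;\Gamma(\sigma)),\qquad
W^-(\sigma)=\min_{u(0)\leq\bar u\leq u(\sigma)}F(\bar u;\Gamma(\sigma)).
\]
These functions are Lipschitz and vanish at $\sigma=0$. Fix a value of $\sigma$ at which $\Gamma$ and $W^+$ are differentiable, and let $\bar u$ attain the maximum. For $u'\in[\bar u,u(\sigma)]$,
\[
F(\bar u;u',v(\sigma))=F(\bar u;\Gamma(\sigma))-F(u';\Gamma(\sigma))\geq0 ,
\]
so the last term of \eqref{defect} is non-negative. Since $\dot u\geq0$, the same $\bar u$ competes in the maximum at all later parameter values. Taking right derivatives gives $\dot W^+\geq f(\sigma,W^+)$. In the same way $\dot W^-\leq f(\sigma,W^-)$ almost everywhere.

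As $f$ is locally Lipschitz in $w$, the comparison principle for scalar ODE gives $W^-\leq w\leq W^+$ for as long as $w$ is finite. Hence $w$ is finite on $[0,1]$.
\end{proof}

\begin{rem}
The last term of \eqref{defect} is the contribution of the ambient curvature. It is absent in Minkowski space, where Lemma \ref{lem:sep} reduces to the observation used in \cite{NT,Pax}. In de Sitter space it has the opposite sign.
\end{rem}

\begin{prop}\label{prop:inj}
The map $\phi$ is injective on every regular rectangle.
\end{prop}

\begin{proof}
Suppose that distinct points $z_1=(u_1,v_1)$ and $z_2=(u_2,v_2)$ of a regular rectangle have the same image. By \eqref{energy}, the function $T=x^0\circ\phi$ satisfies $T_u>0$ and $T_v>0$. So we may label the points in such a way that $u_1<u_2$ and $v_1>v_2$. For each $u\in[u_1,u_2]$ we have $T(u,v_2)\leq T(z_2)=T(z_1)\leq T(u,v_1)$. Thus a level curve $\Gamma$ of $T$ joins $z_1$ to $z_2$ inside the rectangle, and it can be parametrised smoothly on $[0,1]$ with $\dot u>0>\dot v$. Write $c=\phi\circ\Gamma$. This is a loop in a level set of $x^0$.

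In an orthonormal frame at $c(0)$, each null line is spanned by a vector $(1,a)$ with $a\in S^1$. By Lemma \ref{lem:sep}, the images of $a_+$ and $a_-$ are disjoint compact arcs of $S^1$, so some straight line in the plane separates them strictly. Hence there is a vector $e$ at $c(0)$ whose parallel extension along $c$ satisfies
\[
\la e,\phi_u\ra>0>\la e,\phi_v\ra,\qquad\text{and therefore}\qquad\la e,\dot c\ra>0 .
\]

Use $\iota$ to regard $c$ and $e$ as $\RR^{2,2}$-valued. Since $e$ is parallel and $\la e,c\ra=0$, we have $\dot e=\la e,\dot c\ra\,c$. So by \eqref{coshd},
\[
\frac{d}{d\sigma}\la e(\sigma),c(0)\ra=\la e,\dot c\ra\,\la c(\sigma),c(0)\ra<0 .
\]
But $c(1)=c(0)$, so $\la e(\sigma),c(0)\ra$ vanishes at both $\sigma=0$ and $\sigma=1$. This is a contradiction.
\end{proof}

We obtain the following localised singularity criteria. The angle computation in (b) is that of \cite[Section 5]{Pax}.

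\begin{cor}\label{cor:local}
Let $s_1<s_2$. The diamond $D(s_1,s_2)$ meets $\Ksing$ if either
\begin{enumerate}
\item[(a)] $\CC(s_1)=\CC(s_2)$; or
\item[(b)] $\CC$ lies in a level set of $x^0$, and its geodesic curvature there satisfies $|\int_{s_1}^{s_2}\kappa\,ds|\geq\pi$.
\end{enumerate}
\end{cor}

\begin{proof}
Case (a) is immediate from Proposition \ref{prop:inj}.

In case (b) the level set is totally geodesic, so there is a parallel orthonormal frame $(n,e_1,e_2)$ along $\CC$ with $n$ its future unit normal. Write $U=\cos\vartheta\,e_1+\sin\vartheta\,e_2$, so that $\dot\vartheta=\kappa$ for the appropriate orientation. Then
\[
V=(1-\mu^2)^{-1/2}\big(n-\mu\sin\vartheta\,e_1+\mu\cos\vartheta\,e_2\big)
\]
for some function $\mu$ with $|\mu|<1$. The null lines of $V+U$ and $V-U$ have angular coordinates $\vartheta+\arcsin\mu$ and $\vartheta+\pi-\arcsin\mu$, whose sum is $2\vartheta+\pi$. If the diamond were regular, then by Lemma \ref{lem:sep} these angles would sweep out disjoint compact arcs over $[s_1,s_2]$. The arcs would have total length less than $2\pi$, giving $|\vartheta(s_2)-\vartheta(s_1)|<\pi$.
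\end{proof}

\begin{rem}
If $\CC\subseteq\{x^0=0\}$, then \eqref{energy} and \eqref{flux} give $|x^0\circ\phi|\leq E/2$ on $D(s_1,s_2)$. So a closed string of energy $E$ starting in $\{x^0=0\}$ has a singular point with $|x^0|\leq E/2$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:emb}}

Let $\psi\colon\Sigma\to\AdS$ be as in the theorem. Let $\Pi\colon\tilde\Sigma\to\Sigma$ be the universal cover, and put $\tilde\psi=\psi\circ\Pi$ and $T=x^0\circ\tilde\psi$. Since $\psi$ is proper, the Riemannian metric $\psi^*g_0$ is complete, and hence so is $\tilde\psi^*g_0$. Since $\tilde\psi$ is timelike, $T$ has no critical points and its level sets are spacelike curves.

Timelike curves can leave $\AdS$ in finite time, so the usual gradient flow argument does not show that these level sets are connected. We use conservation of energy instead.

\begin{lem}\label{lem:slices}
The surface $\tilde\Sigma$ is diffeomorphic to $\RR^2$. Each non-empty level set of $T$ is a line, of infinite length in both directions.
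\end{lem}

\begin{proof}
As $\tilde\Sigma$ is simply connected, its two null line fields can be labelled consistently. Take local coordinates $(u,v)$ with $\partial_u$ and $\partial_v$ future-directed and tangent to the first and second line field respectively. In such coordinates maximality means that $\tilde\psi$ solves \eqref{wave}. Formula \eqref{alpha}, with $\tilde\psi$ in place of $\phi$, does not depend on the choice of these coordinates. It thus defines a closed form on $\tilde\Sigma$, which equals $dS$ for some function $S$.

A spacelike tangent vector has the form $Y=a\partial_u-b\partial_v$ with $ab>0$. By \eqref{energy},
\[
|dS(Y)|=|a|\,\En(\tilde\psi_u)+|b|\,\En(\tilde\psi_v)\geq|Y|_0/\sqrt2 .
\]
So there is a unique vector field $X$ on $\tilde\Sigma$ with $dT(X)=0$ and $dS(X)=1$, and it satisfies $|X|_0\leq\sqrt2$. A bounded vector field on a complete manifold is complete. The flow of $X$ therefore gives a diffeomorphism $Z\times\RR\to\tilde\Sigma$, where $Z=\{S=0\}$.

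It follows that $Z$ is a connected curve. It is transverse to $X$, so $T|_Z$ has no critical points. Hence $Z$ is an open interval on which $T$ is injective, and the level sets of $T$ are exactly the orbits of $X$. The induced metric on an orbit agrees with $\tilde\psi^*g_0$. Each orbit is a closed subset of the complete manifold $\tilde\Sigma$, so it has infinite length in both directions.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\gamma\colon\RR\to\tilde\Sigma$ be a unit speed spacelike curve, and let $Y$ be its future unit normal in $\tilde\Sigma$. Then the evolution $\phi$ of $(\tilde\psi\circ\gamma,\,d\tilde\psi(Y))$ has no singular points.
\end{lem}

\begin{proof}
Solve \eqref{cauchy} with data $(\gamma,Y)$ and with the Lorentzian surface $\tilde\Sigma$ as target. Let $\Phi$ be a solution on $D(s_1,s_2)\cap\{|t|<t_1\}$. As in Lemma \ref{lem:global}, $\Phi_u$ and $\Phi_v$ are non-zero and null. By continuity each stays tangent to one of the two null line fields, and at $t=0$ these are different. So $\Phi$ is an immersion.

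Because $\tilde\psi$ is maximal, its second fundamental form vanishes on $(\Phi_u,\Phi_v)$. Thus $\tilde\psi\circ\Phi$ solves \eqref{wave}, and by uniqueness $\tilde\psi\circ\Phi=\phi$. Since $\phi$ is smooth on the compact diamond, $d\Phi$ is bounded with respect to $\tilde\psi^*g_0$. By completeness, $\Phi$ has relatively compact image. Hence $\Phi$ extends to every diamond, and $\phi=\tilde\psi\circ\Phi$ is an immersion on $\RR^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
Two points of $\tilde\Sigma$ with the same image under $\tilde\psi$ lie in one level set of $T$. By Lemma \ref{lem:slices}, this level set has an injective unit speed parametrisation $\gamma\colon\RR\to\tilde\Sigma$. By Lemma \ref{lem:lift} and Corollary \ref{cor:local}(a), $\tilde\psi\circ\gamma$ is injective. So $\tilde\psi$ is injective. It follows that $\Pi$ is injective, whence $\Sigma=\tilde\Sigma\cong\RR^2$. As $\psi$ is a proper injective immersion, it is an embedding.

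For the last assertion we may assume, after applying an isometry, that the plane is a level set of $x^0$. The intersection is a single curve by Lemma \ref{lem:slices}. The bound on $\int\kappa\,ds$ follows from Lemma \ref{lem:lift} and Corollary \ref{cor:local}(b).
\end{proof}

\section{Closed strings: proof of Theorem \ref{thm:crit}}\label{sec:closed}

In Subsection \ref{sub:suff} we show that curvature blows up at a first singular point, which gives the sufficiency of condition (iii). In Subsection \ref{sub:nec} we prove its necessity and complete the proofs. Subsection \ref{sub:ex} contains the examples.

\subsection{Curvature blow-up}\label{sub:suff}

\begin{lem}\label{lem:blow}
Suppose that $\Ksing$ meets $\{t>0\}$. Then there is a point $z_*$ in $\{t>0\}$ with $\Delta(z_*)\cap\Ksing=\{z_*\}$, and $K$ is unbounded below on $\Delta(z_*)\setminus\{z_*\}$. The same is true with $\{t<0\}$ in place of $\{t>0\}$.
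\end{lem}

\begin{proof}
Take $z_1\in\Ksing$ with $t>0$, and let $z_*$ minimise $t$ on the compact set $\Delta(z_1)\cap\Ksing$. The line $\{t=0\}$ is regular, so $z_*$ has the first property. By \eqref{K}, $\omega_{tt}-\omega_{ss}=Ke^{2\omega}$. Hence for $z=(s,t)\in\Delta(z_*)\setminus\{z_*\}$,
\[
\omega(z)=\frac12\int_{s-t}^{s+t}\omega_t(s',0)\,ds'+\frac12\iint_{\Delta(z)}Ke^{2\omega}\,ds'\,dt' .
\]
By \eqref{omega} and Lemma \ref{lem:global}, $e^{2\omega}$ is bounded on $\Delta(z_*)\setminus\{z_*\}$ and tends to zero at $z_*$. If $K$ were bounded below, the formula would bound $\omega$ below, which is impossible. The last statement follows by reversing $t$.
\end{proof}

\begin{cor}\label{cor:suff}
If initial data in $\AdS$, closed or not, satisfy condition (iii), then $\Ksing=\emptyset$ and $K\geq-1$ everywhere.
\end{cor}

\begin{proof}
By \eqref{K} and \eqref{pq}, $K(z)\geq-1$ whenever $\Delta(z)$ is regular. Now apply Lemma \ref{lem:blow}.
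\end{proof}

\subsection{Necessity of the sign condition}\label{sub:nec}

\begin{prop}\label{prop:nec}
Let $(\CC,V)$ be initial data in $\AdS$ for which $k$ and $\tau$ are periodic with a common period. If the half-plane $\{t\geq0\}$ is regular, then condition (iii) holds.
\end{prop}

The idea is as follows. The directions $a_-$ along a half-infinite null line form an arc, which by Lemma \ref{lem:sep} the direction $a_+$ can never enter. We show that negative curvature forces this arc to reach all the way up to $a_+$. So $a_+$ can only move away from the arc, and can never turn back.

\begin{proof}
By \eqref{pq}, $p=p(u)$ and $q=q(v)$ are periodic, and we must show that $p(u)q(v)\geq0$ for all $u,v$. We may assume that neither function vanishes identically. We work in the regular quadrant $\{u\geq0,\ v\geq0\}$, where we define
\[
l(u)=e^{2\omega(u,0)},\qquad m(u)=\frac{p(u)}{l(u)},\qquad P(u)=\int_0^um(u')\,du',
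\]
\[
I(u,v)=l(u)\int_0^vq(v')\,e^{-2\omega(u,v')}\,dv',\qquad J(u,v)=\frac1{l(u)}\int_0^ve^{2\omega(u,v')}\,dv' .
\]
Observe that $J_v>0$ and $I_vJ_v=q$.

\medskip\noindent
\emph{Step 1: for all $0\leq u\leq u'$ and $v\geq0$,}
\begin{equation}\label{S}
1+I(u,v)\big(P(u')-P(u)\big)>0 .
\end{equation}
We may assume $I(u,v)\neq0$. Transport the line of $\phi_v$ along the achronal path which runs from $(u,v)$ to $(u,0)$ and then to $(u',0)$. On the first segment, \eqref{ricc} gives $\partial_v(e^{-2\omega}/w)=qe^{-2\omega}$, and $1/w=0$ at the starting point. So $w=-1/I(u,v)$ at $(u,0)$. On the second segment, \eqref{ricc} gives $w_u=-m$. So at $(u',0)$,
\[
w=-\frac1{I(u,v)}-\big(P(u')-P(u)\big).
\]
By Lemma \ref{lem:sep} this number is not zero. Thus the left side of \eqref{S} never vanishes. It equals $1$ when $u'=u$, so it is positive.

\medskip\noindent
\emph{Step 2: $I$ is unbounded on every half-strip $[u_1,u_2]\times[0,\infty)$ with $0\leq u_1<u_2$.}

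Suppose instead that $|I|\leq B$ on such a half-strip. Integrating the last equation of \eqref{gauss} in $v$ gives
\[
\omega_u(u,v)-\omega_u(u,0)=mI-lJ .
\]
Since $J_v=e^{2\omega(u,v)-2\omega(u,0)}$, this says that $J_{uv}=2(mI-lJ)J_v$. Integrating in $v$ once more,
\[
J_u=2m\int_0^vIJ_v\,dv'-lJ^2\ \leq\ 2B|m|\,J-lJ^2 .
\]
For $v>0$ it follows that $\partial_u(1/J)\geq l-2B|m|/J$, and hence
\[
\frac1{J(u_2,v)}\ \geq\ \int_{u_1}^{u_2}l(u)\exp\Big(-2B\int_u^{u_2}|m|\,du'\Big)\,du\ >0 .
\]
The right side does not depend on $v$. Therefore
\begin{equation}\label{finite}
\int_0^\infty J_v(u_2,v)\,dv<\infty .
\end{equation}

Choose a compact interval $Q_0\subseteq[0,\infty)$, of positive length less than a period of $q$, on which $q$ does not vanish. Let $Q_1,Q_2,\dots$ be its translates by successive periods. The function $I(u_2,\cdot)$ is monotone on each $Q_n$, so $\int_{Q_n}|I_v(u_2,v)|\,dv\leq2B$. By $I_vJ_v=q$ and the Cauchy--Schwarz inequality,
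\[
0<\Big(\int_{Q_0}\sqrt{|q|}\,dv\Big)^2=\Big(\int_{Q_n}\sqrt{|q|}\,dv\Big)^2\leq2B\int_{Q_n}J_v(u_2,v)\,dv .
\]
Summing over $n$ contradicts \eqref{finite}.

\medskip\noindent
\emph{Step 3: neither $p$ nor $q$ changes sign.}

Suppose that $p$ takes both signs. By periodicity there are $0\leq a<b$ with $m(a)>0>m(b)$. Then the maximum of $P$ on $[a,b]$ is attained at an interior point $u_*$, and it exceeds both $P(a)$ and $P(b)$. By the intermediate value theorem there are $\eps>0$ and a non-degenerate interval $[u_1,u_2]\subseteq(a,u_*)$ such that
\[
P(u_*)-P(u)\geq\eps\quad\text{and}\quad P(b)-P(u)\leq-\eps\qquad\text{for all }u\in[u_1,u_2].
\]
Applying \eqref{S} with $u'=u_*$ and with $u'=b$ gives $|I|<1/\eps$ on $[u_1,u_2]\times[0,\infty)$. This contradicts Step 2.

Replacing $\phi(s,t)$ by $\phi(-s,t)$ preserves the hypotheses, exchanges $u$ with $v$, and exchanges $p$ with $q$ up to sign. So $q$ does not change sign either.

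\medskip\noindent
\emph{Step 4: $p$ and $q$ have the same sign.}

Otherwise, after replacing $N$ by $-N$ if necessary, we have $p\geq0\geq q$, and so $I\leq0$. Choose $0\leq u_1<u_2<u'$ with $p>0$ on $[u_1,u']$, and put $\eps=P(u')-P(u_2)>0$. Then \eqref{S} gives $-1/\eps<I\leq0$ on $[u_1,u_2]\times[0,\infty)$. This again contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let the data have period $L$, and lift them to $\AdS$. The evolution in $M$ is the projection of the evolution in $\AdS$, and it is $L$-periodic in $s$ by uniqueness. In $M$ we have $\nu(s+L)=\pm\nu(s)$, so $k$ and $\tau$ have period $2L$.

Proposition \ref{prop:nec} shows that (i) implies (iii). Replacing $V$ by $-V$ reverses $t$, changes the sign of $\tau$, and leaves (iii) unchanged. So (ii) also implies (iii). Conversely, by Corollary \ref{cor:suff}, (iii) implies (i), (ii) and $K\geq-1$. The final assertion is Lemma \ref{lem:blow}.
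\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:contr}]
A contractible closed curve lifts to a closed curve in $\AdS$. By Corollary \ref{cor:local}(a), $\Ksing\neq\emptyset$. So one of (i) and (ii) fails, and by Theorem \ref{thm:crit} both fail.
\end{proof}

\begin{rem}
Completeness of $M$ serves only to keep the evolution inside $M$. Through the developing map, the arguments above apply to any spacetime of constant curvature $-1$, such as a BTZ black hole. If the evolution of closed data exists there and is regular for all $t\geq0$, then (iii) holds and $\CC$ is not contractible.
\end{rem}

\subsection{Examples of regular and singular strings}\label{sub:ex}

\begin{ex}[Closed strings which stay smooth]\label{ex:rot}
Identify the quadric $\iota(\AdS)$ with $\{(w_1,w_2)\in\mathbb C^2\colon|w_1|^2-|w_2|^2=1\}\cong SU(1,1)$. The infinite rotating string
\[
\phi(s,t)=e^{it}(\cosh s,\sinh s)
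\]
solves \eqref{cauchy}, with $\omega=0$, $k=0$ and $\tau=1$. For $L>0$, the isometry
\[
(w_1,w_2)\mapsto(w_1\cosh L+w_2\sinh L,\ w_1\sinh L+w_2\cosh L)
\]
sends $\phi(s,t)$ to $\phi(s+L,t)$. It is left multiplication by a generator of an infinite discrete subgroup of $SU(1,1)$, so the quotient is a complete spacetime $M$ in which the string closes up. The inequality $|k|<\tau$ survives small $C^2\times C^1$ perturbations of the data. By Theorem \ref{thm:crit}, all nearby closed strings are smooth for all time. Thus contractibility cannot be dropped from Corollary \ref{cor:contr}.
\end{ex}

\begin{ex}[Strings released from rest]\label{ex:rest}
Let $\CC$ be a curve in $\{x^0=0\}$ with periodic geodesic curvature $\kappa$, and let $V$ be the unit normal to this plane. Then $\tau=0$ and $k=\pm\kappa$, so (iii) holds only when $\kappa\equiv0$. By Proposition \ref{prop:nec}, the curve with $\kappa(s)=\eps\cos s$ evolves to a singularity for every $\eps\neq0$. For small $\eps$, the curve in the Euclidean plane with the same curvature is a graph, and its evolution from rest in $\RR^{1+2}$ is smooth for all time \cite[Section 3]{Pax}. This also shows that in $\AdS$, unlike in $\RR^{1+2}$, disjointness of the two arcs along the initial curve does not suffice for regularity.
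\end{ex}

\begin{ex}[Positive cosmological constant]\label{ex:dS}
De Sitter space $\{\la x,x\ra=1\}\subseteq\RR^{1+3}$ is complete and simply connected. For each integer $n\geq1$, the map
\[
(\theta,t)\mapsto(\sinh t,\ \cosh t\cos n\theta,\ \cosh t\sin n\theta,\ 0)
\]
is a proper, totally geodesic, timelike immersion of $S^1\times\RR$, and it is not injective when $n\geq2$. So Theorem \ref{thm:emb} and Corollary \ref{cor:contr} both fail for $\Lambda>0$. Cusp-free rotating examples may be found in \cite{Par}.
\end{ex}

\end{document}
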